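\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\g{\mathfrak{g}}
\newcommand\s{\mathfrak{s}}
\newcommand\vv{\mathfrak{v}}
\newcommand\F{\mathcal{F}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\partial}
\newcommand\tr{\operatorname{tr}}
\newcommand\Ad{\operatorname{Ad}}

\begin{document}
\title{Integrability of arc-length functionals in projective geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine when the arc-length functional of a curve in projective space is
integrable. The geometries considered are those of the subgroups of $SL_N$
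that properly contain the irreducible $SL_2$, namely $SL_N$, $Sp_N$, $SO_N$
($N$ odd) and $G_2$. For $SL_N$ we prove that a curve is extremal precisely when
its differential operator commutes with a Schr\"odinger operator. Cartan's
solution of the problem in the plane thus extends to every dimension, with
hyperelliptic Jacobians in place of elliptic curves, although the problem is in
general not coisotropic. Among the remaining groups, the functional is
integrable for $SO_7$ alone: in every other case there are too few rational
first integrals.
\end{abstract}
\subjclass[2020]{Primary 53A20, 37J30, 37J35; Secondary 58E30, 14H70.}
\maketitle

\section{Introduction}
In 1927 Cartan \cite{Cartan} found the extremals of projective arc-length in the
plane by elliptic functions and quadratures; see \cite{MN} for a modern
treatment. Several other invariant variational problems for curves behave in the
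same way. Looking for the mechanism behind this, Grant and Musso \cite{GM}
showed that the classical examples are \emph{coisotropic}, and that coisotropy
implies integrability by quadratures. Coisotropy means that the reduced system
has one degree of freedom. It therefore leaves open what becomes of Cartan's
theorem in higher dimensions, and whether an arc-length functional can fail to be
integrable.

We answer both questions for every group $G\subset SL_N$ that properly contains
the irreducible $SL_2$. Such a group determines a class of curves in
$\mathbb{RP}^{N-1}$, which we call \emph{principal curves}, and their first
Wilczynski invariant defines an arc-length. The main result,
Theorem~\ref{thm:main}, is that \emph{this arc-length functional is Liouville
integrable with rational first integrals if and only if $G=SL_N$ or $G=SO_7$}.
For $SL_N$ the extremals correspond to finite-gap potentials, of genus $(N-1)/2$
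for odd $N$ and $(N-4)/2$ for even $N$. We give their homogeneous coordinates and
show that none of them is closed. The projective problem is coisotropic in
$\mathbb{RP}^2$ and $\mathbb{RP}^5$, but not in $\mathbb{RP}^4$ or in any
$\mathbb{RP}^n$ with $n\ge 6$. What persists in all dimensions is a pair of
commuting operators. On the negative side, we obtain what appear to be the first
arc-length functionals proved not to be integrable.

The Euler--Lagrange equations in $\mathbb{RP}^3$ go back to Kimpara; see the
appendix of \cite{KS}. Conformal arc-length of non-null curves has been studied in
higher dimensions in \cite{MMR}; see also \cite{Musso}. An integrable
$G_2$-invariant problem, for rolling motions with twist, is announced in
\cite{Roll}. It has two degrees of freedom and differs from ours, which has four.
The relation between projective curves and equations of KdV type is well known
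\cite{DS,DIZ}, and once the extremal equation for $SL_N$ is identified we solve it
by the classical theory of commuting operators \cite{BC,Mumford}. The negative
results use Ziglin's passage to initial forms \cite{Ziglin}, Kovalevskaya
exponents \cite{Yoshida}, Darboux's theory of invariant curves and Poincar\'e's
perturbation method. Other degenerate equilibria have been used as obstructions to
integrability in \cite{Yagasaki}.

Section~\ref{sec:frenet} sets up the Frenet system and writes the Euler system as
an equation between differential operators. In Section~\ref{sec:reduced} we
describe the reduced spaces and state the theorem. Section~\ref{sec:yes} treats
the integrable cases. Section~\ref{sec:no} treats the others, by means of a
nilpotent equilibrium in rank at least three and of periods of binary forms in
rank two. An appendix contains two standard algebraic lemmas. Isotropic curves in
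conformal Minkowski $3$-space serve as an illustration.

\section{Frenet systems of principal curves}\label{sec:frenet}
\subsection{Principal curves and their arc-length}
Fix $N\ge3$. Let $f$ be the $N\times N$ matrix with ones just below the diagonal,
let $e$ have the entries $i(N-i)$ just above the diagonal, and put $h=[e,f]$.
By Dynkin \cite{Dynkin}, a subalgebra $\g\subset\mathfrak{sl}_N$ that properly
contains $\operatorname{span}(e,h,f)$ is one of
\[
\mathfrak{sl}_N,\qquad \mathfrak{sp}_N\ (N\ge4\text{ even}),\qquad
\mathfrak{so}_N\ (N\ge5\text{ odd}),\qquad \g_2\ (N=7).
\]
Let $G$ be the corresponding split real group. We have
$\g=\bigoplus_{j\in J}\vv_j$, where $\vv_j$ is the irreducible
$\mathfrak{sl}_2$-module of dimension $2j+1$ whose extreme vectors are the matrix
powers $e^j$ and $f^j$. The set $J$ is $\{1,\dots,N-1\}$ for $\mathfrak{sl}_N$,
its odd part for $\mathfrak{sp}_N$ and $\mathfrak{so}_N$, and $\{1,5\}$ for
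$\g_2$. Let $r=|J|$ be the rank, and let $m\in\{2,3,5\}$ be the second element of
$J$. We grade $\g$ by the eigenvalues of $\frac12\operatorname{ad}h$, and set
\[
\langle X,Y\rangle=\tr XY,\qquad
\s=\operatorname{span}\{e^j:j\in J\},\qquad c=\langle f^m,e^m\rangle\neq0 .
\]

\begin{definition}
A \emph{principal curve} is a curve $[y(t)]$ in $\mathbb{RP}^{N-1}$, where $y$ is
the first column of a solution $F(t)\in G$ of the Frenet equation
\begin{equation}\label{frenet}
F'=FH,\qquad H=f+\sum_{j\in J}k_j(t)e^j .
\end{equation}
It is \emph{generic} if $k_m$ has no zeros. Its \emph{arc-length} is
$\int|k_m|^{1/(m+1)}dt$.
\end{definition}

We recall the following from \cite{DS,DIZ,DZ}. Up to projective transformations,
the principal curves of $SL_N$ are all the non-degenerate curves. Those of $Sp_N$
and $SO_N$ are the non-degenerate curves with self-dual osculating flag, and those
of $G_2$ are the non-degenerate integral curves of Cartan's distribution on the
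five-dimensional quadric. A parametrized curve determines $F$ up to the centre of
$G$. For $j\ge2$ the differentials $k_j\,dt^{j+1}$, the Wilczynski invariants, do
not depend on the parameter. Hence neither does the arc-length.

Write $\D=d/dt$. The components of $y$ span the kernel of an operator
\[
L=\D^N+u\,\D^{N-2}+u_3\D^{N-3}+\dots+u_N,\qquad u_2:=u .
\]
Here $u_{j+1}$ is a non-zero multiple of $k_j$ plus a differential polynomial in
$k_1,\dots,k_{j-1}$ (with $k_j=0$ for $j\notin J$), so $L$ and $H$ determine each
other. All formulae are homogeneous when $\D$, $k_j$, $u_j$ have \emph{weights}
$1$, $j+1$, $j$. The operator $L$ is \emph{self-dual}, $L^*=(-1)^NL$, exactly when
$k_j=0$ for all even $j$. The curvature $k_2$ is a multiple of
$\theta_3=u_3-\frac12(N-2)u'$, the coefficient of $\D^{N-3}$ in
$\frac12(L-(-1)^NL^*)$.

\subsection{The Euler system}
\begin{lemma}\label{lem:rec}
Given $H(t)$ and functions $a_j(t)$, there is a unique $p(t)\in\g$ such that
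$\langle p,e^j\rangle=a_j$ for $j\in J$ and $p'+[H,p]\in\s$.
\end{lemma}
\begin{proof}
Since $\g=[f,\g]\oplus\s$, the condition in degree $i$ expresses $[f,p_{i+1}]$ in
terms of the components of $p$ of lower degree. The $a_j$ fix the remaining
ambiguity, which lies in $\ker\operatorname{ad}f=\operatorname{span}\{f^j\}$.
\end{proof}

From now on $p$ is the solution with $a_j=c\,\delta_{jm}$. Its lowest component is
$p_{-m}=f^m$, and $p_i$ is a differential polynomial of weight $m+i$ in the
curvatures. The \emph{Euler system} is
\begin{equation}\label{euler}
p'=[p,H],\qquad \langle p,e^j\rangle=c\,\delta_{jm}\quad(j\in J),\qquad H\in f+\s .
\end{equation}
By an \emph{extremal} we mean a generic principal curve that is critical for
compactly supported variations through principal curves.

\begin{proposition}\label{prop:euler}
On every solution of \eqref{euler} the function $w:=k_m$ is constant, and
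\begin{equation}\label{noether}
\langle p,e\rangle=\langle p,h\rangle=0,\qquad \langle p,f\rangle=mc\,w .
\end{equation}
The solutions with $w\neq0$ correspond exactly to the extremals parametrized
proportionally to arc-length. Every constant $H\in f+\s$ gives a solution.
\end{proposition}
\begin{proof}
We have $\langle p,H\rangle'=\langle p,H'\rangle=ck_m'$ and
$\langle p,H\rangle=\langle p,f\rangle+ck_m$, so $\langle p,f\rangle$ is constant.
Differentiating $\langle p,e\rangle=0$ twice gives \eqref{noether}. Hence $k_m$ is
constant.

A variation supported in $[t_0,t_1]$ is a variation of the $k_j$ that preserves
$F(t_0)^{-1}F(t_1)$. The differential of this constraint is
$\delta H\mapsto\int\Ad_F(\delta H)\,dt$. If $\mu\in\g$ annihilates its image, then
$\Ad_F^{-1}\mu$ solves the problem of Lemma~\ref{lem:rec} with all $a_j=0$, so
$\mu=0$. The constraint is thus a submersion, and Lagrange's rule applies. The
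curve is extremal if and only if, for some $\mu$,
$\langle\Ad_F^{-1}\mu,e^j\rangle=\D|k_m|^{1/(m+1)}/\D k_j$ for all $j$. When $k_m$
is a non-zero constant, this is \eqref{euler} after rescaling $\mu$.

By Kostant \cite{Kostant}, there is an invariant polynomial $I$ on $\g$, of degree
$m+1$, that equals $ck_m$ on $f+\s$. For constant $H$, the gradient $p=\nabla I(H)$
solves \eqref{euler}.
\end{proof}

\subsection{The Euler system in scalar form}
\begin{proposition}\label{prop:scalar}
If $m=2$, the Euler system is equivalent to
\begin{equation}\label{comm}
[S,L]=0,\qquad S=\D^2+q,\qquad q=2u/N .
\end{equation}
If $m=3$, it is equivalent to the following equation for the self-dual operator $L$:
\begin{equation}\label{lax}
LP+P^*L=0,\qquad P=\D^3+a\left(u\D+\tfrac12u'\right)+a\beta u',
\end{equation}
where
\begin{equation}\label{abeta}
a=\frac{6(3N^2-7)}{5N(N^2-1)}\in(0,1),\qquad
2\beta=\frac3a-N=-\frac{N(N^2-9)}{6N^2-14}.
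\end{equation}
\end{proposition}
\begin{proof}
By \eqref{frenet}, the columns of $F$ are obtained from $y$ by monic operators of
orders $0,\dots,N-1$. The first column of $Fp$ is therefore $Py$, for a monic
operator $P$ of order $m$ and weight $m$. The variation $\delta F=Fp$ has
$\delta H=p'+[H,p]\in\s$ and $\delta y=Py$. From $\delta(Ly)=0$ we see that
$\delta L+LP$ is a left multiple of $L$. Moreover $\delta L$ has order at most
$N-2$, and \eqref{euler} is equivalent to $\delta L=0$.

Let $m=2$. By weight, $P=\D^2+\alpha u$. The operator $\delta L-[P,L]$ is a left
multiple of $L$ of order less than $N$, so it vanishes. The coefficient of
$\D^{N-1}$ gives $\alpha=2/N$.

Let $m=3$. By weight and self-duality, $P=\D^3+au\D+bu'$. For constant $H$, the
matrix $p$ commutes with $H$ and agrees with $H^3+auH$ on the first basis vector,
which is cyclic. So $p=H^3+auH$, with $u=-\frac12\tr H^2$. Take $H=f+e$, which is
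conjugate to $h$. Then $w=0$, so $\langle p,H\rangle=0$ by \eqref{noether}, and
$a=2\tr h^4/(\tr h^2)^2$. This is the stated value. Write $b=a(\frac12+\beta)$.

The operator $\delta L+LP+P^*L$ is a left multiple of $L$ of order at most $N$, so
it is a constant times $u'L$. It is self-dual, whereas $u'L$ is not. Hence
$\delta L=-(LP+P^*L)$. The coefficient of $\D^N$ gives $a(N+2\beta)=3$.
\end{proof}

Note that $\beta<0$, and that $2\beta+1=-(N-7)(N-1)(N+2)/(6N^2-14)$. Thus
\begin{equation}\label{betanot}
\beta\notin\{0,\pm\tfrac12\}\quad\text{for }N\ge4,\ N\neq7 .
\end{equation}

\subsection{Isotropic curves in conformal $\mathbb{R}^{(2,1)}$}\label{sec:example}
These are the principal curves of $SO_5$. Under the Klein correspondence they
become the principal curves of $Sp_4$, which are Legendrian curves in
$\mathbb{RP}^3$. Write $L=\D^4+10q\D^2+10q'\D+3q''+9q^2+\theta$, so that $\theta$
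is a multiple of $k_3$. Then \eqref{lax} reads
\begin{equation}\label{sp4}
\theta'=0,\qquad
q^{(5)}+52qq'''+118q'q''+576q^2q'+\tfrac{28}{3}\theta q'=0 .
\end{equation}

\section{Reduced spaces and integrability}\label{sec:reduced}
Varieties and functions are henceforth complexified. In Sections~\ref{sec:yes}
and~\ref{sec:no} we bring \eqref{euler} to the form of a vector field $\xi$ on a
smooth irreducible variety $\F$, the \emph{phase space}, on which $H$ and $p$ are
regular functions. We use only substitution, differentiation and, in some cases,
division by $w$. The same steps identify the linearization of \eqref{euler} with
that of $\xi$. The constant solutions are equilibria of $\xi$.

The $r$ basic invariants of $p$ are first integrals, the \emph{Casimirs}. Their
level sets are the \emph{reduced spaces}. Where $p$ is regular, a reduced space
carries the pull-back $\Omega$ of the form
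$([p,X],[p,Y])\mapsto\langle p,[X,Y]\rangle$ of the orbit of $p$. Since
$\Omega(\delta p,[p,H])=\langle\delta p,H\rangle=\langle\delta p,f\rangle$, the
field $\xi$ is Hamiltonian, and its Hamiltonian is a multiple of $w$. The
intersections of the reduced spaces with a level of $w$ are the phase portraits of
\cite{GM}.

\begin{proposition}\label{prop:sympl}
At a generic equilibrium, $p$ is regular, the Casimirs have independent
differentials along the set of equilibria, and $\Omega$ is non-degenerate.
Consequently the generic reduced spaces are symplectic on a dense open set, of
dimension $2d:=\dim\F-r$.
\end{proposition}
\begin{proof}
At equilibria $p=\nabla I(H)$. For the first two claims it suffices that $\nabla I$
be a dominant self-map of a Cartan subalgebra.
\begin{itemize}
\item For $m=2$ it is $x_i\mapsto x_i^2-|x|^2/N$ on $\sum x_i=0$. The differential
is injective where all $x_i\ne0$ and $\sum1/x_i\neq0$.
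\item For $m=3$ it is $x_i\mapsto x_i^3-a|x|^2x_i$ on $\C^r$. The Jacobian at
$(1,0,\dots,0)$ is $(3-3a)(-a)^{r-1}\neq0$.
\item For $G_2$, a binary form with zero Hessian is a power of a linear form, which
cannot be invariant under the Weyl group.
\end{itemize}
The tangent space to the reduced space at such an equilibrium consists of the
solutions $x=(\delta p,\delta H)\in[p,\g]\oplus\s$ of
\[
\delta p'=[\delta p,H]+[p,\delta H],\qquad \langle\delta p,\s\rangle=0 .
\]
This system has the form $\mathsf{E}x'=\mathsf{B}x$, where
$\mathsf{E}=\Omega\oplus0$ is skew and
\[
\mathsf{B}(x_1,x_2)=\Omega([\delta_1p,H],\delta_2p)
-\langle\delta_2p,\delta_1H\rangle-\langle\delta_1p,\delta_2H\rangle
\]
is symmetric. Lemma~\ref{lem:pencil} shows that $\Omega$ is non-degenerate on the
solutions.
\end{proof}

\begin{definition}
The arc-length functional is \emph{integrable} if $\xi$ has $r+d$ independent
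rational first integrals whose restrictions to the generic reduced spaces Poisson
commute.
\end{definition}

\begin{thm}\label{thm:main}
The arc-length functional is integrable if and only if $G=SL_N$ or $G=SO_7$. In
these cases the generic extremal is obtained by quadratures from a linear flow on
a Jacobian of dimension $d$. In all other cases $\xi$ has fewer than $r+d$
independent rational first integrals, commuting or not. The dimensions are:
\[
\begin{array}{l|c|c|c}
G&\dim\F&d&\text{integrable}\\ \hline
SL_N,\ N\text{ odd}&2N-2&(N-1)/2&\text{yes}\\
SL_N,\ N\text{ even}&2N-5&(N-4)/2&\text{yes}\\
SO_7&5&1&\text{yes}\\
Sp_N,\ SO_N\ (N\ne7)&3r&r&\text{no}\\
G_2&10&4&\text{no}
\end{array}
\]
\end{thm}

The theorem is the union of Propositions~\ref{prop:sl}, \ref{prop:so7},
\ref{prop:high} and~\ref{prop:two}.

\begin{remark}
The phase portraits of a coisotropic problem are curves \cite{GM}, which requires
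$d=1$. This happens only for $SL_3$, $SL_6$ and $SO_7$. For $SL_4$ we have $d=0$,
and all extremals have constant curvatures.
\end{remark}

\begin{remark}
The theorem does not address first integrals that are merely smooth or
multivalued. Nor does it cover the groups $SO(n,n)$, $F_4$, $E_6$, $E_7$, $E_8$,
which have principal curves but do not occur in the list above.
\end{remark}

\section{Integrability by quadratures}\label{sec:yes}
\subsection{Curves in $\mathbb{RP}^{N-1}$}
Let $G=SL_N$. Write $L$ uniquely as $\sum_i(U_i\D+B_i)S^i$, and set
\[
U=\sum U_iE^i,\qquad V=\tfrac12U',\qquad A=V+\sum B_iE^i,\qquad
W=(E-q)U-V',\qquad R=V^2+UW .
\]
These are polynomials in a variable $E$. Comparing the leading coefficients of
$L$ gives
\begin{equation}\label{degrees}
\begin{aligned}
N&=2d+1:& U&=E^d+\tfrac12qE^{d-1}+\cdots,& A&=\theta_3E^{d-1}+\cdots,\\
N&=2d+4:& U&=\theta_3E^d+\cdots,& A&=E^{d+2}+0\cdot E^{d+1}+\cdots .
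\end{aligned}
\end{equation}
Conversely, every such pair $(U,A)$ comes from an operator $L$. From
$[S,U\D+B]=(U''+2B')\D+2U'(S-q)-Uq'+B''$ we find that \eqref{comm} is equivalent to
\begin{equation}\label{novikov}
A'=0,\qquad U'''+4(q-E)U'+2q'U=0 .
\end{equation}

\begin{proposition}\label{prop:sl}
The projective arc-length functional is integrable for every $N\ge3$. The
coefficients of $A$ and $R$ are first integrals. Their generic level sets consist
of affine parts of the Jacobian of $\lambda^2=R(E)$, on which $\xi$ is linear. If
$E_1,\dots,E_N$ are the roots of $A^2-R$, the generic extremal has, in a suitable
complex basis, the homogeneous coordinates
\begin{equation}\label{explicit}
y_i(t)=\sqrt{U(t,E_i)}\;\exp\Big(-A(E_i)\int\frac{dt}{U(t,E_i)}\Big).
\end{equation}
\end{proposition}
\begin{proof}
The second equation in \eqref{novikov} is equivalent to
\[
U'=2V,\qquad V'=(E-q)U-W,\qquad W'=-2(E-q)V .
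\]
The leading coefficient of $U$ is constant, and non-zero on extremals. After
division by it, this is Mumford's system on the space $\C^{3d+1}$ of triples with
$U,W$ monic of degrees $d,d+1$ and $\deg V<d$. Here $q$ is the linear function
that keeps $\deg V'<d$. The polynomial $R$ is conserved. If it has simple roots,
its level set is the complement of the theta divisor in the Jacobian, and the flow
is linear there \cite[Chapter~IIIa]{Mumford}.

For odd $N$, the normalization in \eqref{degrees} says that $R$ has no $E^{2d}$
term, and $A$ has $d$ free coefficients. So $\dim\F=4d$ and $r=2d$. For even $N$,
we add to Mumford's coordinates $\theta_3\neq0$ and the $d+1$ free coefficients of
$A$. So $\dim\F=4d+3$ and $r=2d+3$. In both cases $\dim\F=r+2d$, and $A$, $R$
provide $r+d$ independent first integrals.

We show that they commute. At an equilibrium, a solution of the linearization of
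\eqref{novikov} proportional to $e^{\nu t}$, with $\nu\neq0$, satisfies
$(\nu^2+4q-4E)\delta U+2U\delta q=0$. Such a solution exists if $U(q+\nu^2/4)=0$.
The odd part of the symbol of $L$ is $\eta\,U(q+\eta^2)$, and its non-zero roots can
be chosen freely. Hence, at a dense set of equilibria, the linearized flow on the
reduced space has eigenvalues $\pm\nu_1,\dots,\pm\nu_d$ with the $\nu_i$
independent over $\mathbb{Q}$. In the formal Birkhoff normal form at such a point,
every first integral is a series in the $d$ actions. Thus the Poisson bracket of
two of our integrals vanishes near that point on its reduced space. By
Proposition~\ref{prop:sympl} these neighbourhoods are Zariski dense in $\F$, so the
bracket vanishes identically.

Finally, on $\ker(S-E)$, with coordinates $(\psi,\psi')$, the operator $L$ acts by
the matrix $\left(\begin{smallmatrix}A-V&U\\W&A+V\end{smallmatrix}\right)$, whose
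determinant is $A^2-R$. For $E=E_i$ its kernel is given by $U\psi'+(A-V)\psi=0$,
which integrates to \eqref{explicit}. Generically the $E_i$ are distinct, so these
$N$ eigenfunctions of $S$ span $\ker L$.
\end{proof}

\begin{example}
In $\mathbb{RP}^2$, \eqref{novikov} is Cartan's equation $q'''+6qq'=0$. In
$\mathbb{RP}^4$ it is
\[
q^{(5)}+10qq'''+20q'q''+30q^2q'+\gamma q'=0,\qquad\gamma'=0,
\]
which should be compared with \eqref{sp4}.
\end{example}

\begin{corollary}
For no $n\ge2$ does projective arc-length have a closed extremal in $\mathbb{RP}^n$.
\end{corollary}
\begin{proof}
On a closed extremal of length $T$ we have $y(t+T)=\pm y(t)$, so $\ker L$ consists
of $2T$-periodic functions. Both $L$ and $L^*$ commute with $S=S^*$. By Schur's
theorem the centralizer of $S$ is commutative, so $LL^*=L^*L$. Integrating over a
period gives $\ker L\subset\ker L^*$. Then $L-(-1)^NL^*$ has $N$ independent
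solutions. This is impossible, since it has order $N-3$ and leading coefficient
$2\theta_3\neq0$.
\end{proof}

\subsection{Curves in the five-dimensional quadric}
\begin{proposition}\label{prop:so7}
For $G=SO_7$ we have $\dim\F=5$ and $d=1$, and the functional is integrable. The
curvatures of a generic extremal are elliptic functions, and the extremal is found
from them by quadratures.
\end{proposition}
\begin{proof}
Here $a=\frac12$ and $\beta=-\frac12$. With $v=u/2$ and $T=\D^2+v$ we get $P=T\D$.
For skew-adjoint $L$, equation \eqref{lax} says that $LP$ is self-adjoint. The
operator $L_0=\D T\D T\D$ has this property for every function $v$. Its curvature
$k_3$, a differential polynomial of weight $4$ in $v$, is therefore always constant
in $t$, and so vanishes.

In general $L=L_0+K$, with $K$ skew-adjoint of order $3$. Its leading coefficient
$\gamma$ is a non-zero multiple of the constant $w$. Thus
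$K=\gamma\D^3+b\D+\frac12b'$, and $KP=\gamma\D^6+\sum_{i=1}^4a_i\D^i$, where
\[
a_4=\gamma v+b,\quad a_3=3\gamma v'+\tfrac12b',\quad a_2=3\gamma v''+bv,\quad
a_1=\gamma v'''+bv'+\tfrac12b'v .
\]
Self-adjointness means $a_3=2a_4'$ and $a_1=a_2'-a_4'''$. For $\gamma\ne0$ these
equations become
\[
b=\tfrac23\gamma v+b_0,\qquad b_0'=0,\qquad v'''+vv'=0 .
\]
So $\F$ has coordinates $(v,v',v'',\gamma,b_0)$, and $v=-12\wp(t-t_0)$ for a
Weierstrass function $\wp$. The functions $\gamma$, $b_0$ and the two invariants of
$\wp$ are four independent polynomial first integrals. They commute, since the
reduced spaces are surfaces. Finally $FpF^{-1}$ is constant, and generically $p$
has simple eigenvalues. In a basis of eigenvectors of $p$, equation \eqref{frenet}
is then diagonal.
\end{proof}

\section{Non-integrable variational problems}\label{sec:no}
\subsection{An obstruction at a nilpotent equilibrium}
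\begin{lemma}\label{lem:model}
The equation $y^{(5)}=2yy'$ has at most two independent rational first integrals.
\end{lemma}
\begin{proof}
Put $y_i=y^{(i)}$, of weight $4+i$. The function $y_4-y_0^2$ is a first integral.
On its zero set, so is $y_1y_3-\frac12y_2^2-\frac13y_0^3$. Suppose there were three
independent integrals. Applying Lemma~\ref{lem:ziglin} twice, we would obtain a
non-constant rational first integral of the field $X$ that $y''''=y^2$ defines on
\[
Z=\{y_1y_3=\tfrac12y_2^2+\tfrac13y_0^3\}\subset\C^4 .
\]
The graded ring $\C[Z]$ is factorial by Nagata's criterion: $y_1$ is prime, and
$\C[Z][1/y_1]=\C[y_0,y_1^{\pm1},y_2]$. A prime factor $\pi$ of the numerator or
denominator of the integral divides $X\pi$. Now $X$ raises weights by one, and
$\C[Z]$ has no element of weight one. So $X\pi/\pi$ is constant, and comparing
lowest weights shows that it is zero. Passing to a homogeneous component and then
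to a prime factor, we may assume that $\pi$ is homogeneous, of weight $n>0$.

Let $z\in Z$ be the jet at $t=1$ of the solution $y=840/t^4$, and let $\Upsilon$ be
the Euler field of the weights. Then $X+\Upsilon$ vanishes at $z$. The eigenvalues
of its linear part on $\C^4$ are the roots of
\[
(\rho-4)(\rho-5)(\rho-6)(\rho-7)=1680,\qquad\text{namely}\qquad
-1,\quad 12,\quad \rho_\pm=\tfrac12(11\pm i\sqrt{159}).
\]
The root $12$ is transverse to $Z$, and $-1$ belongs to $\Upsilon(z)$. The field
$Y=X+\lambda\Upsilon$, where $\lambda=-y_1/(4y_0)$, is tangent to the surface
$Z\cap\{y_0=840\}$, and $\lambda(z)=1$. On this surface $Y$ has a zero at $z$ with
eigenvalues $\rho_\pm$. Their ratio is not real. By Poincar\'e's theorem $Y$ is
linear in suitable coordinates $z_+,z_-$, and the axes are its only invariant curve
germs.

We have $Y\pi=n\lambda\pi$. The restriction of $\pi$ to the surface is square-free,
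because $\pi$ is prime and the surface is transverse to $\Upsilon$. So it is a unit
times $z_+^iz_-^j$ with $i,j\in\{0,1\}$, and $n=i\rho_++j\rho_-$. This forces
$n=11$, that is, $\pi=\alpha y_0y_3+\gamma y_1y_2$. On $Z$ we then find
\[
X\pi=\tfrac12(\alpha+3\gamma)y_2^2+\tfrac13(4\alpha+\gamma)y_0^3 .
\]
Hence $\alpha=\gamma=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\xi$ be a polynomial vector field on $\C^n$ that vanishes on an
$r$-dimensional linear subspace $\mathcal{E}$. For $x\in\mathcal{E}$, let
$\Delta(x)$ be the determinant on $\C^n/\mathcal{E}$ of the linear part of $\xi$ at
$x$. Assume that, at the origin:
\begin{itemize}
\item the eigenvalue $0$ has $r$ Jordan blocks, of sizes $5,1,\dots,1$;
\item the other eigenvalues are simple and equal to $\pm\nu_1,\dots,\pm\nu_l$, with
the $\nu_i$ independent over $\mathbb{Q}$;
\item $\Delta$ has non-zero derivative along the eigenvector of the block of size $5$.
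\end{itemize}
Then $\xi$ has at most $r+l+1$ independent rational first integrals.
\end{proposition}
\begin{proof}
Take Jordan coordinates $y_0,\dots,y_4$, $s_1,\dots,s_{r-1}$,
$z_{\pm1},\dots,z_{\pm l}$, so that $\mathcal{E}=\{y_1=\dots=y_4=0,\ z=0\}$. Up to
a non-zero factor, the derivative of $\Delta$ along the $y_0$-axis is the
coefficient of $y_0y_1\D_{y_4}$ in $\xi$. After rescaling the $y_i$, this
coefficient is $2$.

Give $y_i$ the weight $4+i$, and all the $s$ and $z$ the weight $6$. Every
non-linear monomial in $\xi$ vanishes on $\mathcal{E}$. So it has weight at least
$9$, with equality only for $y_0y_1$. Hence $\xi=\xi_0+\xi_1+\cdots$, where $\xi_i$
raises weights by $i$ and
\[
\xi_0=\sum_i\nu_i(z_i\D_{z_i}-z_{-i}\D_{z_{-i}}),\qquad
\xi_1=\sum_{i=0}^3y_{i+1}\D_{y_i}+2y_0y_1\D_{y_4}.
\]
Expand a rational first integral by increasing weight as $\phi_0+\phi_1+\cdots$.
Then $\xi_0\phi_0=0$ and $\xi_0\phi_1+\xi_1\phi_0=0$. As $[\xi_0,\xi_1]=0$, we get
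$\xi_0^2\phi_1=0$. Along a generic orbit of $\xi_0$, the function $\phi_1$ is thus
affine in time. It is also a quotient of exponential sums, so it is constant. We
conclude that $\xi_1\phi_0=0$.

By the independence of the $\nu_i$, the initial form $\phi_0$ is a rational function
of $y$, $s$ and the products $z_iz_{-i}$. By Lemma~\ref{lem:model}, at most
$2+(r-1)+l$ such functions killed by $\xi_1$ are independent.
Lemma~\ref{lem:ziglin} finishes the proof.
\end{proof}

\subsection{Symplectic and orthogonal groups of rank at least three}
\begin{proposition}\label{prop:high}
Let $G=Sp_N$ or $SO_N$, with $N\ge6$ and $N\neq7$. Then $\F=\C^{3r}$, and $\xi$ has
at most $2r-1$ independent rational first integrals.
\end{proposition}
\begin{proof}
Write $N=2r+\varepsilon$ with $\varepsilon\in\{0,1\}$. We use Weyl symbols, so that
$v(t)\eta^j$ stands for $2^{-j}\sum_i\binom ji\D^i\,v\,\D^{j-i}$. Taking adjoints
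changes $\eta$ into $-\eta$, and $e^{\nu t}\chi(\eta)$ stands for
$e^{\nu t}\chi(\D+\nu/2)$. The symbols of $L$, $P$ and $-P^*$ are
\[
\ell=\eta^N+u\eta^{N-2}+v_2\eta^{N-4}+\dots+v_r\eta^{\varepsilon}
\qquad\text{and}\qquad \eta^3+au\eta\pm a\beta u' .
\]

\smallskip\noindent\textbf{Step one: the phase space.}
Equation \eqref{lax} is the vanishing of the coefficients of $\eta^{N-2j}$, for
$1\le j\le r$, in the symbol of $LP+P^*L$. The $j$-th coefficient has weight $2j+3$.
It equals $-3v_{j+1}'$ plus a differential polynomial in $u,v_2,\dots,v_j$, where
$v_{r+1}=0$. The first $r-1$ equations therefore express $v_2',\dots,v_r'$ as
polynomials in
\begin{equation}\label{state}
u,\ u',\ \dots,\ u^{(2r)},\ v_2,\ \dots,\ v_r .
\end{equation}
By weight, the last equation then says that a constant multiple of $u^{(2r+1)}$ is a
polynomial in \eqref{state}. We must show that this constant is not zero.

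Linearize at a constant $\ell$ in the direction $e^{\nu t}\chi(\eta)$, where
$\chi=\chi_1\eta^{N-2}+\cdots$. The result is
\[
\nu\big[(3\eta^2+\tfrac14\nu^2+au)\chi-a\chi_1\Gamma\big]=0,\qquad
\Gamma=\frac{(\eta+\beta\nu)\ell(\eta+\frac\nu2)-(\eta-\beta\nu)\ell(\eta-\frac\nu2)}{\nu}.
\]
For the linearized system, the elimination above is thus the long division of
$a\Gamma$ by $3\eta^2+\frac14\nu^2+au$. The remainder is $a\eta^\varepsilon D(\kappa)$,
where $\kappa=\nu^2$ and
\[
D(\kappa)=\eta^{-\varepsilon}\Gamma\quad\text{evaluated at}\quad
3\eta^2=-\tfrac14\kappa-au .
\]

The monomial $\eta^s$ of $\ell$ contributes to $D$ a polynomial $D_s$ of degree at
most $(s-\varepsilon)/2$. We claim that this degree is attained. The top coefficient
is computed on $3\eta^2+\frac14\nu^2=0$, where $\zeta=(\eta+\frac\nu2)/(\eta-\frac\nu2)$
is a primitive cube root of unity. It vanishes only if
$(\eta-\beta\nu)/(\eta+\beta\nu)=\zeta^s$. The left side is an injective function of
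$\beta$, and it takes the values $1,\zeta^{-1},\zeta$ at $\beta=0,\frac12,-\frac12$.
The claim now follows from \eqref{betanot}.

In particular $D$ has degree $r$ and a constant leading coefficient. So \eqref{lax}
is a polynomial vector field $\xi$ in the $3r$ coordinates \eqref{state}. It vanishes
on the $r$-dimensional subspace $\mathcal{E}$ of constant operators. Its linear part
at a point of $\mathcal{E}$ is
\begin{equation}\label{linear}
\D D(\D^2)\,\delta u=0,\qquad \big(\delta v_j-\chi_j(\D)\delta u\big)'=0\quad(2\le j\le r),
\end{equation}
where the $\chi_j(\nu)$ are the coefficients of the quotient in the long division.
This is the sum of the companion matrix of $\nu D(\nu^2)$ and a zero matrix of size
$r-1$. The function $\Delta$ of Proposition~\ref{prop:criterion} is a constant
multiple of $D(0)$.

\smallskip\noindent\textbf{Step two: the choice of an equilibrium.}
Normalize $au=-3$, so that $\eta=1$ at $\kappa=0$. Write $\ell_i$ for the $i$-th
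derivative of $\ell$ at $\eta=1$. We have
\[
\Gamma=\eta\ell_\eta+2\beta\ell
+\nu^2\big(\tfrac1{24}\eta\ell_{\eta\eta\eta}+\tfrac14\beta\ell_{\eta\eta}\big)+\cdots,
\qquad \eta=1-\tfrac1{24}\nu^2+\cdots .
\]
Hence $\kappa^2$ divides $D$ if and only if
\begin{equation}\label{double}
\ell_1+2\beta\ell_0=0,\qquad \ell_3+(6\beta-1)\ell_2-(1+2\beta)\ell_1=0 .
\end{equation}
By the claim in step one, varying $v_2,\dots,v_r$ lets us prescribe all but the two
highest coefficients of $D$. We want $D$ to be a multiple of
$\kappa^2\prod_{i=1}^{r-2}(\kappa-\nu_i^2)$, with the $\nu_i$ independent over
$\mathbb{Q}$, and we want $\ell_0\neq0$.

Let $r\ge4$. The only constraint on the $\nu_i$ is the value of $\sum\nu_i^2$. No
component of this quadric lies in a rational hyperplane through the origin, so a
very general choice is independent. It remains to see that $\ell_0$ does not vanish
identically on this family. Let $\ell^\circ$ be the combination of
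$\eta^\varepsilon,\eta^{2+\varepsilon},\eta^{4+\varepsilon}$ that contributes $\kappa^2$
to $D$. We may add any multiple of it to $\ell$, and it satisfies \eqref{double}. If
$\ell^\circ(1)=0$, the first equation makes $\ell^\circ$ a multiple of
$\eta^\varepsilon(\eta^2-1)^2$. The second then gives $2\beta=-(2+3\varepsilon)/3$.
This contradicts \eqref{abeta}, because $6N^2-14$ is prime to $3$.

Let $r=3$, so that $N=6$, $2\beta=-81/101$ and $u=-(6+2\beta)$. Expanding $D_6+uD_4$
gives the two highest coefficients of $D$, and under \eqref{double} we get
\[
D=-\tfrac{2\beta}{27}\,\kappa^2\big(\kappa-\tfrac32(2\beta+13)\big).
\]
So $\nu_1\neq0$. If $\ell_0=0$, then $\ell=(\eta^2-1)^2(\eta^2-4-2\beta)$, and the second
equation of \eqref{double} becomes $\beta(6\beta+11)=0$, which is false.

\smallskip\noindent\textbf{Step three: the quadratic term.}
At this equilibrium, \eqref{linear} satisfies the first two hypotheses of
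Proposition~\ref{prop:criterion}, with $l=r-2$. Put $g=\eta\ell_\eta+2\beta\ell$, and
let $g_i$ be its derivatives at $\eta=1$, so that $g_0=0$. The eigenvector of the block
of size $5$ is the quotient at $\nu=0$:
\[
\delta u=1,\qquad \delta\ell=\chi=\frac{a\,g}{3(\eta^2-1)},\qquad
\chi(1)=\frac{a g_1}{6},\qquad \chi_\eta(1)=\frac{a(g_2-g_1)}{12}.
\]
Along this vector, the root of $3\eta^2=-au$ moves by $-a/6$. Therefore
\begin{align*}
\delta D(0)&=\chi_\eta(1)+2\beta\chi(1)-\tfrac a6g_1
=\tfrac a{12}\big(g_2+(4\beta-3)g_1\big)\\
&=\tfrac a{12}\big(\ell_3+(6\beta-1)\ell_2+(4\beta-3)(1+2\beta)\ell_1\big).
\end{align*}
By \eqref{double} this equals
\[
\delta D(0)=-\tfrac a3\,\beta\,(4\beta^2-1)\,\ell_0 ,
\]
which is non-zero by \eqref{betanot} and step two. Proposition~\ref{prop:criterion} now
gives the bound $r+(r-2)+1$.
\end{proof}

\subsection{Groups of rank two}
\begin{proposition}\label{prop:two}
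Let $G=Sp_4$, $SO_5$ or $G_2$. Then $\F=\C^{2m}$, and every rational first integral is
algebraic over the field generated by $w$ and the two Casimirs. In particular there
are at most three independent ones, whereas $r+d=m+1\ge4$.
\end{proposition}
\begin{proof}
\textbf{Step one: the phase space.}
Here $\g=\vv_1\oplus\vv_m$ and $H=f+ke+we^m$. By \eqref{noether}, the
$\vv_1$-component of $p$ is $mcw\,e/\langle e,f\rangle$. The $\vv_m$-component $X$
satisfies
\begin{equation}\label{ranktwo}
X'=[X,f+ke]+w[X,e^m]_{\vv_m},\qquad w'=0,
\end{equation}
where the subscript denotes projection. In degree $-m$ this says that $X_{1-m}=0$. In
degree $1-m$ it expresses $k$ as a linear function of $X$. So $X$ lies in the affine
space $\Sigma\subset\vv_m$ defined by $X_{-m}=f^m$ and $X_{1-m}=0$, of dimension $2m-1$.
Conversely, for $X\in\Sigma$ the $\vv_1$-component of $[X,e^m]$ is
$-mc\,h/\langle e,f\rangle$, so the $\vv_1$-component of \eqref{euler} holds. Thus
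$\F=\Sigma\times\C$ and $\xi=\xi_0+w\xi_1$, where $\xi_1=[X,e^m]_{\vv_m}$.

\smallskip\noindent\textbf{Step two: the level $w=0$.}
Identify $Q\in\vv_m$ with the binary form $Q(x)=c^{-1}\langle Q,\Ad_Fe^m\rangle$ of degree
$2m$, where $F\in SL_2$ is any matrix with first column $x$. Then $\Sigma$ consists of the
forms with $X(1,0)=1$ and $\D_{x_2}X(1,0)=0$. Let $Q$ be square-free. Its Hamiltonian field
$x'=\frac1{2m}(-Q_{x_2},Q_{x_1})$ is tangent to the irreducible curve
$C_Q=\{Q(x)=1\}$. On this curve $dt=x_1dx_2-x_2dx_1$, and $F=(x,x')$ lies in $SL_2$ and
satisfies $F'=F(f+ke)$ for some $k$. Hence $x\mapsto X=\Ad_F^{-1}Q$ maps $C_Q$ onto a
trajectory of $\xi_0$. The generic trajectory is obtained in this way. It follows that
each rational first integral of $\xi_0$ is the restriction to $\Sigma$ of an
$SL_2$-invariant rational function on $\vv_m$.

\smallskip\noindent\textbf{Step three: first order in $w$.}
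Let $\phi_0+w\phi_1+\cdots$ be a rational first integral of $\xi$ without a pole along
$w=0$. Then $\xi_0\phi_0=0$ and $\xi_0\phi_1=-\xi_1\phi_0$. Regard $\phi_0$ as an invariant
function on $\vv_m$. Fix a generic $Q$, and put $\Theta=[\nabla\phi_0(Q),Q]$. By
invariance, $\Theta$ is orthogonal to $\vv_1$, so $\Theta\in\vv_m$. Along $C_Q$,
\[
\xi_1\phi_0=\langle\nabla\phi_0(X),[X,e^m]\rangle=c\,\Theta(x),
\qquad\text{and so}\qquad d\phi_1=-c\,\Theta(x)\,dt .
\]
The projective closure of $C_Q$ is a smooth plane curve of degree $2m$, transverse to the
line at infinity. The form $dt$ is holomorphic on it and vanishes to order $2m-3$ at each
point at infinity. So $\phi_1$ is regular on $C_Q$ and has poles of order at most $2$ at
infinity. It is therefore the restriction of a polynomial of degree at most $2$.

Multiplying $x$ by a $2m$-th root of unity $\zeta$ multiplies $\Theta\,dt$ by $\zeta^2$.
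Hence $\phi_1$ is a quadratic form plus a constant. It follows that $\Theta$ is the Poisson
bracket of $Q$ with a quadratic form: this holds on $C_Q$, and then everywhere by
homogeneity. In other words $\Theta=[Y,Q]$ for some $Y\in\vv_1$, and $\nabla\phi_0(Q)-Y$
commutes with $Q$.

The generic $Q\in\vv_m$ is regular in $\g$. Indeed, the vector of degree zero in $\vv_m$ is
orthogonal to $h$ in the Cartan plane. If a root vanished on it, $h$ would be proportional
to a coroot. But in types $B_2$ and $G_2$ every coroot is killed by some root, and $h$ is
regular. By Kostant \cite{Kostant}, the centralizer of $Q$ is then spanned by the gradients
of the two basic invariants of $\g$. Projecting to $\vv_m$, we see that $\phi_0$ is
algebraically dependent on the restrictions of these invariants.

The restrictions to $w=0$ of rational first integrals thus generate a field of
transcendence degree at most two. By Lemma~\ref{lem:ziglin}, there are at most three
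independent first integrals. The Casimirs and $w$ attain this number, since $w$ is the
Hamiltonian of a non-trivial flow on the reduced spaces.
\end{proof}

\begin{example}
For the isotropic curves of Section~\ref{sec:example}, equation \eqref{sp4} has two degrees
of freedom. At $\theta=0$ it is solved by the curves $Q(x)=1$ of binary sextics. For
$\theta\neq0$ it has no rational first integral independent of the energy and the momentum.
\end{example}

\appendix
\section{Initial forms and pencils}
The first lemma is the algebraic version of Ziglin's lemma \cite{Ziglin}.

\begin{lemma}\label{lem:ziglin}
Let $M$ be an irreducible variety, and let $K\subset\C(M)$ be a subfield of transcendence
degree $n$ over $\C$.
\begin{itemize}
\item[a)] Let $Z\subset M$ be a prime divisor along which $M$ is generically smooth. The
restrictions to $Z$ of the elements of $K$ with no pole along $Z$ form a field of
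transcendence degree at least $n-1$.
\item[b)] If $M$ is an affine space with positive integer weights, then $K$ contains $n$
elements whose initial forms are algebraically independent.
\end{itemize}
\end{lemma}
\begin{proof}
In both cases we have a discrete valuation of $\C(M)$ whose residue field has
transcendence degree $\dim M-1$. Lifts of residues that are independent over the residue
field of $K$ are independent over $K$. So the residue field of $K$ has transcendence degree
at least $(\dim M-1)-(\dim M-n)$, which proves a). For b), if the valuation is trivial on
$K$, then $K$ embeds in its residue field. Otherwise some initial form has non-zero weight,
and it is transcendental over those of weight zero.
\end{proof}

The second lemma is a consequence of Weierstrass's theory of regular pencils.

\begin{lemma}\label{lem:pencil}
Let $\mathsf{E}$ be a skew and $\mathsf{B}$ a symmetric $n\times n$ matrix. If the solutions
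of $\mathsf{E}x'=\mathsf{B}x$ form a finite-dimensional space, then they are determined by
their initial values, and $\mathsf{E}$ is non-degenerate on the space $\mathcal{S}$ of
initial values.
\end{lemma}
\begin{proof}
Only finitely many $\nu$ admit a solution proportional to $e^{\nu t}$. So we may choose
$\nu$ such that $T_\pm=(\pm\nu\mathsf{E}-\mathsf{B})^{-1}\mathsf{E}$ are defined. The equation
reads $x=T_\pm(\pm\nu x-x')$. It forces the component of $x$ on which $T_\pm$ is nilpotent
to vanish, and it is an ordinary linear system on the other component. Hence
$\mathcal{S}=\operatorname{im}T_\pm^n$, and $T_\pm$ is invertible on $\mathcal{S}$. The
transpose of $\mathsf{E}T_+^n$ is $\pm\mathsf{E}T_-^n$. If $x\in\mathcal{S}$ is
$\mathsf{E}$-orthogonal to $\mathcal{S}$, then $\mathsf{E}T_-^nx=0$. So $T_-^{n+1}x=0$ and
$x=0$.
\end{proof}

\end{document}
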